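\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{maintheo}{Theorem~\ref{theo:main}}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\HF}{\mathbf{HF}}
\newcommand{\Def}{\mathbf{Def}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title[A short proof of the measurable Local Lemma]{A Short Proof of the Measurable Lov\'asz Local Lemma for Group Actions}
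\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernshteyn's measurable Lov\'asz Local Lemma: if a probability measure-preserving action of a countable group factors to the $[0;1]$-shift, then any sequence of invariant applications of the General Local Lemma, each allowed to depend on the outcomes of the earlier ones, can be carried out measurably. The original proof passes through actions of countable Borel groupoids and an encoding of resampling histories by trees. We instead split the random labels into independent layers and spend one layer on each application. The only estimate needed is proved by a direct induction. We also give short proofs of the two companion results, the approximate Local Lemma and the converse for amenable groups. The latter turns out to need neither Kolmogorov complexity nor a quasi-tiling argument.
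\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Measurable colorings of shift graphs}

Let $\lambda$ be Lebesgue measure on $[0;1]$. A countable group $\Gamma$ acts on $([0;1]^\Gamma,\lambda^\Gamma)$ by the \emph{shift} $(\gamma\cdot x)(\gamma')\defeq x(\gamma'\gamma)$. Joining each point to its images under a finite set of generators gives a graph in which almost every component is a copy of the Cayley graph. Measurable proper colorings of this graph can require far more colors than ordinary ones. For the free group of rank $k$, the Cayley graph is bipartite, but Lyons and Nazarov~\cite{LN} observed that a measurable coloring needs at least $(1-o(1))k/\ln k$ colors.

Bernshteyn~\cite{Ber} showed that $(2+o(1))k/\ln k$ colors suffice. He took Kim's coloring theorem for graphs of girth at least five~\cite{Kim} and made every use of the Lov\'asz Local Lemma in its proof measurable. That proof uses the lemma many times, and each application depends on the partial coloring produced so far. So the tool required is a measurable Local Lemma that survives iteration. This is the main theorem of~\cite{Ber}, and our purpose is to prove it more simply.

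\subsection{The Lov\'asz Local Lemma and its measurable versions}

We use the terminology of~\cite{Ber}. A \emph{bad event} over a set $V$ is a Borel set $B\subseteq[0;1]^S$, where $S=\dom(B)$ is a finite subset of $V$, the \emph{domain} of $B$. Its probability is $\PP[B]\defeq\lambda^S(B)$. A function $f\colon V\to[0;1]$ \emph{avoids} $B$ if $f|S\notin B$. An \emph{instance} is a set $\B$ of bad events. Two distinct events are \emph{neighbors}, written $B\sim B'$, if their domains meet. The instance is \emph{correct} if each event has countably many neighbors and there is $\omega\colon\B\to[0;1)$ with
\begin{equation}\label{eq:correct}
\PP[B]\le\omega(B)\prod_{B'\sim B}(1-\omega(B'))\qquad\text{for all }B\in\B.
\end{equation}
The Lov\'asz Local Lemma (LLL), which originates in~\cite{EL}, says that for a correct instance some function avoids all the events.

Moser and Tardos~\cite{MT} showed that, for finite instances, such a function can be found by repeatedly resampling the variables of violated events. Kun~\cite{Kun} was the first to use their algorithm in the measurable setting. Other descriptive versions of the LLL appear in \cite{CGMPT,Ber23,BW,BY}. They assume bounded degrees, together with a restriction on the geometry of the instance or a stronger numerical condition, and so they do not imply the theorem below. We know of no earlier proof of it other than the one in~\cite{Ber}.

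\subsection{Overview of the results and the structure of the paper}

Iteration is modeled by the \emph{LLL Game}. In each round, Player~I presents a correct Borel instance that respects the symmetries of the action and of the solutions played so far, and Player~II has to solve it almost everywhere. The variables may be points of the space, edges, paths, or any other finite objects built within an orbit. The exact rules are in Definition~\ref{defn:game}.

\begin{maintheo}[\textbf{Measurable LLL for group actions}]
If a probability measure-preserving action of a countable group factors to the $[0;1]$-shift, then Player~II has a winning strategy in the LLL Game over it.
\end{maintheo}

This is \cite[Theorem~6.6]{Ber}, with the same hypotheses and conclusion. Its proof occupies Sections~\ref{sec:MT} and~\ref{sec:main}. Apart from basic measure theory, it uses only the measurability of analytic sets.

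\subsubsection*{Resampling}
Section~\ref{sec:MT} shows that resampling almost surely stabilizes on a countable set of variables. This fact is known \cite{MT,Kun}. In \cite[\S3 and Appendix~A]{Ber} it is proved by turning histories into ``piles'' and injecting piles into labeled trees. We count only the possible values of the resampling counters, so no such encoding is needed. The recursion behind the count is not new. It is the one for the stable set sequences of Kolipaka and Szegedy~\cite{KS}; see also Harvey and Vondr\'ak~\cite{HV}, Haeupler and Harris~\cite{HH}, and the normal form of Cartier and Foata~\cite{CF}.

\subsubsection*{Group actions}
The main simplification is in Section~\ref{sec:main}. The proof in \cite[\S6]{Ber} needs a class of systems that is closed under passing to finite objects and under naming a solution. To get one, it develops countable Borel groupoids, their shift actions, factor maps between the resulting systems, and the transfer of instances along these maps. We stay in the original space and maintain one property: \emph{the first $n$ solutions are determined by the first $n$ layers of labels and one auxiliary layer}. The next instance is then independent of the next layer, and Fubini's theorem applies. Two devices we use are already present in~\cite{Ber} in groupoid form: holding randomness in reserve, and reading the labels of a finite object at one of its points. Our schedule of resamplings is an explicit form of the countable coloring of finite sets behind \cite[Lemma~7.3]{KM}.

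\subsubsection*{The approximate LLL and the converse}
The last two sections reprove the other two principal results of~\cite{Ber}; the main proof does not depend on them. Section~\ref{sec:approx} obtains the approximate LLL by letting many variables share their random labels, as in \cite{Ber,CGMPT}. Section~\ref{sec:converse} proves the converse for amenable groups by forbidding the typical patterns of a dense sequence of colorings. A related diagonalization over small families of patterns appears in \cite[\S4]{BerSub}, and counting Hamming neighborhoods is a standard device in entropy theory~\cite{Katok}.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$, identify $q\in\N$ with $\{0,\dots,q-1\}$, and write $\one_S$ for the indicator of $S$. We assume that bad events and their domains are nonempty. Nothing is lost, since the empty event is always avoided, and the nonempty event with empty domain violates~\eqref{eq:correct}.

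An instance $\B$ over a standard Borel space $V$ is \emph{Borel} if $\bigcup\B$ is a Borel subset of the space of finite partial functions from $V$ to $[0;1]$.

Treat the points of a set $X$ as atoms, and close $X$ under forming finite sets. The \emph{support} $\supp(h)$ of a resulting object $h$ is the finite set of atoms that occur in it. Let $\HF(X)$ be the set of these objects with nonempty support. A map $X\to Y$ \emph{lifts} to a map $\HF(X)\to\HF(Y)$ by substitution of atoms, and bijections lift to bijections. If $X$ is countable, so is $\HF(X)$. If $X$ is standard Borel, so is $\HF(X)$, and it contains $X$ as a Borel subset.

We use two facts from descriptive set theory. Analytic sets, that is, Borel images of Borel sets, are measurable for every Borel probability measure \cite[Theorem~21.10]{Kec}. In Sections~\ref{sec:approx} and~\ref{sec:converse} we also use the Luzin--Novikov theorem: if a Borel set $A\subseteq Y\times Y'$ has countable sections $A_y$, then its projection to $Y$ is Borel \cite[Theorem~18.10]{Kec}.

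\section{Moser--Tardos runs}\label{sec:MT}

Let $\B$ be an instance over $V$. A \emph{table} is a map $\theta\colon V\times\N\to[0;1]$. For $t\colon V\to\N$, put $\theta[t](v)\defeq\theta(v,t(v))$. An event $B\in\B$ \emph{holds at} $t$ if $\theta[t]$ does not avoid it. A finite set $S$ is \emph{violated at} $t$ if some event with domain $S$ holds at $t$.

\begin{defn}[\textbf{Runs}]
A \emph{run} on $\theta$ is a sequence of functions $t_k\colon V\to\N$ with $t_0=0$ and
\[
t_{k+1}=t_k+\one_{\bigcup A_k},
\]
where $A_k$ is a family of pairwise disjoint sets violated at $t_k$. The members of $A_k$ are \emph{resampled} at step $k$. The run \emph{stabilizes} if $\sup_k t_k(v)<\infty$ for every $v\in V$.
\end{defn}

\begin{lemma}[\textbf{Stabilization}]\label{lemma:MT}
Let $\B$ be a correct instance over a countable set $V$. For $\lambda^{V\times\N}$-almost every table $\theta$, all runs on $\theta$ stabilize.
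\end{lemma}

\begin{proof}
Note that $\B$ is countable. Take $\omega$ as in~\eqref{eq:correct}; we may assume that $\omega(B)=0$ whenever $\PP[B]=0$. For $B\in\B$ and finite $T\subseteq V$, put
\[
\rho(B)\defeq\frac{\omega(B)}{1-\omega(B)},\qquad \Pi(T)\defeq\prod_{B\,:\,\dom(B)\cap T\ne\varnothing}(1+\rho(B)).
\]
Then $\Pi(T\cup T')\le\Pi(T)\Pi(T')$, and \eqref{eq:correct} reads
\begin{equation}\label{eq:rho}
\PP[B]\le\rho(B)/\Pi(\dom(B)).
\end{equation}
If $v$ lies in the domain of an event of positive probability, then \eqref{eq:rho} gives $\Pi(\{v\})<\infty$; otherwise $\Pi(\{v\})=1$. So $\Pi(T)$ is always finite.

Call a finite sequence of domains $S_1,\dots,S_m$ \emph{legal} if each $S_i$ is violated at $\sum_{j<i}\one_{S_j}$, and \emph{$T$-rooted} if each term meets $T$ or a later term. Its \emph{height} is the function $\sum_i\one_{S_i}$. Let $R_n(T)$ be the set of heights of legal $T$-rooted sequences with at most $n$ terms. This set depends on $\theta$. Put $R(T)\defeq\bigcup_nR_n(T)$.

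\smallskip
\textsc{Step 1.} \emph{In any run, each $t_k$ agrees on $T$ with a member of $R(T)$.}

We induct on $k$, for all finite $T$ at once. For $k=0$, use the empty sequence. For the inductive step, let $S_1,\dots,S_r$ be the members of $A_k$ that meet $T$, and let $T'\defeq T\cup S_1\cup\dots\cup S_r$. Take a legal $T'$-rooted sequence whose height agrees with $t_k$ on $T'$, and append $S_1,\dots,S_r$. These sets are disjoint and violated at $t_k$, so the result is legal. It is $T$-rooted, and its height agrees with $t_{k+1}$ on $T$.

\smallskip
\textsc{Step 2.} \emph{For a uniformly random table, $\EE|R_n(T)|\le\Pi(T)$.}

We induct on $n$, starting from $R_0(T)=\{0\}$. Take a legal $T$-rooted sequence with at most $n+1$ terms, and delete all the terms that meet no later term. The deleted terms are pairwise disjoint and meet $T$; let $U$ be their union. The remaining sequence has at most $n$ terms and is $U$-rooted. It is legal, because no deleted term meets a later one. Let $s$ be its height. If $S_i$ was deleted, then every other term meeting $S_i$ comes earlier and was kept, so $S_i$ is violated at $s$.

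Thus every member of $R_{n+1}(T)$ has the form $s+\one_{U_I}$, where $I$ is a possibly empty set of events whose domains are pairwise disjoint and meet $T$, the set $U_I$ is the union of these domains, $s\in R_n(U_I)$, and all events in $I$ hold at $s$.

Fix $I$ and $s$. Whether $s\in R_n(U_I)$ depends only on the entries $\theta(v,j)$ with $j<s(v)$. Whether the events in $I$ hold at $s$ depends on disjoint sets of the entries $\theta(v,s(v))$. These conditions are therefore independent. Summing over the countably many $I$ and finitely supported $s$, and then using the induction hypothesis and~\eqref{eq:rho}, we get
\[
\EE|R_{n+1}(T)|\le\sum_I\EE|R_n(U_I)|\prod_{B\in I}\PP[B]
\le\sum_I\prod_{B\in I}\Pi(\dom(B))\,\PP[B]
\le\sum_I\prod_{B\in I}\rho(B)\le\Pi(T).
\]

\smallskip
By Step~2 and monotone convergence, almost surely $R(\{v\})$ is finite for every $v\in V$. By Step~1, $t_k(v)$ then takes only finitely many values in any run.
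\end{proof}

\section{The LLL for probability measure-preserving group actions}\label{sec:main}

\subsection{Definitions and the statement of the theorem}

Let $\alpha\colon\Gamma\acts(X,\mu)$ be a measure-preserving Borel action of a countable group on a standard probability space. It \emph{factors to the shift} if there is a measure-preserving Borel map $\pi\colon(X,\mu)\to([0;1]^\Gamma,\lambda^\Gamma)$ that is equivariant almost everywhere.

We call a subset of $X$ \emph{large} if it is Borel, invariant, and conull. For invariant $Y\subseteq X$, let $V_Y$ be the union of the sets $\HF(O)$ over all orbits $O\subseteq Y$. The variables in the game are the points of $V_X$, which is a Borel subset of $\HF(X)$.

\begin{defn}[\textbf{LLL Game}]\label{defn:game}
Before round $n\in\N$, Borel functions $f_0,\dots,f_{n-1}\colon V_X\to[0;1]$ have been played. A \emph{symmetry} is a map $\phi\colon\HF(O)\to\HF(O')$ that is the lift of an equivariant bijection between two orbits and satisfies $f_i(\phi(h))=f_i(h)$ for all $i<n$ and $h\in\HF(O)$.

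Player~I chooses a correct Borel instance $\B_n$ over $V_X$ such that:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} every domain is contained in $\HF(O)$ for some orbit $O$;
\item\label{G2} for some large set $Y$, whenever $\phi\colon\HF(O)\to\HF(O')$ is a symmetry with $O,O'\subseteq Y$ and $B\in\B_n$ has domain in $\HF(O')$, the event $\{w\circ\phi:w\in B\}$ belongs to $\B_n$.
\end{enumerate}
Player~II must answer with a Borel function $f_n\colon V_X\to[0;1]$ that, for some large set $Y'$, avoids all events of $\B_n$ with domain in $V_{Y'}$. She wins if she answers in every round.
\end{defn}

This is the game over $\HF(\mathcal L(\alpha,\mu))$ of \cite[Definition~6.5]{Ber}, with the notation unfolded.

\begin{theo}[\textbf{Measurable LLL for group actions}]\label{theo:main}
If $\alpha$ factors to the shift $\Gamma\acts([0;1]^\Gamma,\lambda^\Gamma)$, then Player~II has a winning strategy in the LLL Game over $\alpha$.
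\end{theo}

\subsection{Outline of the proof}

We split the label of each point into an auxiliary label and countably many further layers. The auxiliary labels fix, once and for all, the order in which sets are inspected and the point from which each variable reads its randomness. In round $n$, Player~II resamples using layer $n$. By~\ref{G2}, the instance she faces cannot depend on that layer, so Lemma~\ref{lemma:MT} applies on almost every orbit.

\subsection{Labels, tables, and a schedule}

Let $\Delta\defeq\HF(\Gamma)$, a countable set. If $\pi$ is the factor map and $u(x)\defeq\pi(x)(1)$, then the values $u(\gamma\cdot x)$, $\gamma\in\Gamma$, are independent and uniform for $\mu$-random $x$. One uniform variable can be split into countably many independent ones. So there are Borel functions $\xi,\eta_{n,\delta,j}\colon X\to[0;1]$, for $n,j\in\N$ and $\delta\in\Delta$, such that all the values $\xi(\gamma\cdot x)$ and $\eta_{n,\delta,j}(\gamma\cdot x)$ are independent and uniform. Put
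\[
\ell_n(x)\defeq\big(\eta_{n,\delta,j}(\gamma\cdot x)\big)_{(\gamma,\delta,j)\in\Gamma\times\Delta\times\N},
\qquad
a_n(x)\defeq\big((\xi(\gamma\cdot x))_{\gamma\in\Gamma},\ \ell_0(x),\dots,\ell_{n-1}(x)\big).
\]
Thus $\ell_n$ is independent of $a_n$, and $a_{n+1}=(a_n,\ell_n)$.

Let $X_0$ be the large set of all $x$ for which $\gamma\mapsto\xi(\gamma\cdot x)$ is injective. For $x\in X_0$, the bijection $\gamma\mapsto\gamma\cdot x$ lifts to a bijection $\iota_x\colon\Delta\to\HF(\Gamma\cdot x)$. Given a function, table, family of sets, or instance, we can restrict it to $\HF(\Gamma\cdot x)$ and pull it back to $\Delta$ along $\iota_x$. We call the result its \emph{view from} $x$.

\begin{lemma}[\textbf{Tables}]\label{lemma:tables}
For each $n$ there is a Borel table $\theta_n$ on $V_{X_0}$ whose view from $x$ consists of distinct coordinates of $\ell_n(x)$, chosen in a way that depends only on $a_0(x)$.
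\end{lemma}

\begin{proof}
For $h\in V_{X_0}$, let $x_h$ be the point of $\supp(h)$ with the least value of $\xi$, and let $\delta_h\defeq\iota_{x_h}^{-1}(h)$. Set
\[
\theta_n(h,j)\defeq\eta_{n,\delta_h,j}(x_h).
\]
If $h=\iota_x(\delta)$, then $x_h=\gamma\cdot x$, where $\gamma\in\supp(\delta)$ minimizes $\xi(\gamma\cdot x)$, and $\delta_h$ is obtained from $\delta$ by multiplying all atoms by $\gamma^{-1}$ on the right. So $\theta_n(h,j)$ is the $(\gamma,\delta_h,j)$-coordinate of $\ell_n(x)$. The map $\delta\mapsto(\gamma,\delta_h)$ is injective and depends only on $a_0(x)$.
\end{proof}

\begin{lemma}[\textbf{Schedule}]\label{lemma:schedule}
There are Borel families $\C_0,\C_1,\dots$ of finite sets, each set contained in $\HF(O)$ for some orbit $O\subseteq X_0$, such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{Ca} the members of each $\C_k$ are pairwise disjoint;
\item\label{Cb} for each orbit $O\subseteq X_0$, every nonempty finite subset of $\HF(O)$ lies in infinitely many $\C_k$;
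\item\label{Cc} the view of $\C_k$ from $x$ depends only on $a_0(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
List as $(D_k,J_k)$, $k\in\N$, all pairs consisting of a nonempty finite set $D_k\subseteq\Delta$ and an open interval $J_k$ with rational endpoints. Let $F_k\subseteq\Gamma$ be the union of the supports of the members of $D_k$. Define
\[
\C_k\defeq\big\{\iota_x(D_k)\,:\,x\in X_0\text{ is the only point of }F_k^{-1}F_k\cdot x\text{ at which }\xi\text{ lies in }J_k\big\}.
\]
This family is Borel, since for a given finite set there are only countably many candidates $x$, namely the points of one orbit. Property~\ref{Cc} is immediate.

Suppose that $x$ and $y$ satisfy the displayed condition and $\iota_x(D_k)$ meets $\iota_y(D_k)$. Taking supports shows that $F_k\cdot x$ meets $F_k\cdot y$, so $y\in F_k^{-1}F_k\cdot x$. As $\xi(y)\in J_k$, we get $y=x$. This proves~\ref{Ca}.

For~\ref{Cb}, pick $x\in O$ and write the given set as $\iota_x(D)$. Since $\xi$ is injective on $O$, this set belongs to $\C_k$ whenever $D_k=D$ and $J_k$ is a sufficiently short interval around $\xi(x)$.
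\end{proof}

\subsection{Completing the proof of Theorem~\ref{theo:main}}

Before round $n$, Player~II will have a large set $X_n\subseteq X_0$ such that
\begin{equation}\label{eq:inv}
x,y\in X_n\ \text{ and }\ a_n(x)=a_n(y)\quad\Longrightarrow\quad f_i\circ\iota_x=f_i\circ\iota_y\ \text{ for all }i<n.
\end{equation}
For $n=0$ this is vacuous.

Suppose that Player~I plays $\B_n$. Choose a large set $Y\subseteq X_n$ as in~\ref{G2}. On $V_Y$, consider the run on $\theta_n$ that at step $k$ resamples all members of $\C_k$ violated at $t_k$. It is a run by Lemma~\ref{lemma:schedule}\ref{Ca}. By induction each $t_k$ is Borel: violation is a Borel condition, and the only sets that can be resampled at $h$ are the countably many $\iota_{x_h}(D)$ with $D\subseteq\Delta$ finite. Hence
\[
Z\defeq\{x\in Y\,:\,t_k(\iota_x(\delta))\to\infty\text{ for some }\delta\in\Delta\}
\]
is Borel and invariant. Put $X_{n+1}\defeq Y\setminus Z$. Player~II plays the Borel function $f_n$ that equals $\theta_n[\lim_kt_k]$ on $V_{X_{n+1}}$ and $0$ elsewhere. Three things must be checked.

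\smallskip
\textsc{Step 1.} \emph{$f_n$ avoids every $B\in\B_n$ with domain in $V_{X_{n+1}}$.}

Otherwise $\dom(B)$ is violated at $t_k$ for all sufficiently large $k$. By~\ref{G1} and Lemma~\ref{lemma:schedule}\ref{Cb}, it is then resampled infinitely often, contrary to the definition of $X_{n+1}$.

\smallskip
\textsc{Step 2.} \emph{Property \eqref{eq:inv} holds for $n+1$.}

For $x\in Y$, let $\B^x$ be the view of $\B_n$ from $x$. It is a correct instance over $\Delta$. If $x,y\in Y$ and $a_n(x)=a_n(y)$, then by~\eqref{eq:inv} the map $\iota_y\circ\iota_x^{-1}$ and its inverse are symmetries, so \ref{G2} gives $\B^x=\B^y$. Thus, viewed from $x\in Y$, the instance depends only on $a_n(x)$, the schedule only on $a_0(x)$, and the table only on $a_0(x)$ and $\ell_n(x)$. These three objects determine the view of the run. So $f_n\circ\iota_x$ depends only on $a_{n+1}(x)$ for $x\in X_{n+1}$. For $i<n$, use~\eqref{eq:inv} itself.

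\smallskip
\textsc{Step 3.} \emph{$\mu(Z)=0$, so $X_{n+1}$ is large.}

The set $Z'\defeq\{(a_n(x),\ell_n(x)):x\in Z\}$ is analytic, hence measurable. Fix $a$ and consider the section $Z'_a$. All $x\in Y$ with $a_n(x)=a$ have the same instance $\B^x$, by Step~2. By Lemma~\ref{lemma:tables}, the views of $\theta_n$ from these points are the tables $\sigma(\ell_n(x))$ for a single measure-preserving coordinate projection
\[
\sigma\colon[0;1]^{\Gamma\times\Delta\times\N}\to[0;1]^{\Delta\times\N}.
\]
If $b\in Z'_a$, then this one instance has a run on $\sigma(b)$ that does not stabilize. So $Z'_a$ is null by Lemma~\ref{lemma:MT}. Since $a_n$ and $\ell_n$ are independent, Fubini's theorem shows that $(a_n(x),\ell_n(x))\notin Z'$ for almost every $x$. Hence $\mu(Z)=0$.

\smallskip
Player~II has made a valid move and restored~\eqref{eq:inv}, so she can continue forever. \qed

\section{Approximate LLL}\label{sec:approx}

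Let $\B$ be an instance over $\HF(X)$. The \emph{shadow} $\partial_x$ of $x\in X$ is the set of domains that contain some $h$ with $x\in\supp(h)$. The instance is \emph{hereditarily locally finite} if all shadows are finite. The \emph{defect} $\Def(f)$ of $f\colon\HF(X)\to[0;1]$ is the set of $x\in X$ such that $f$ fails to avoid some event with domain in $\partial_x$.

\begin{theo}[\textbf{Approximate LLL}; {\cite[Theorem~5.1]{Ber}}]\label{theo:approx}
Let $(X,\mu)$ be a standard probability space, let $\B$ be a correct, hereditarily locally finite Borel instance over $\HF(X)$, and let $\epsilon>0$. Then $\mu(\Def(f))\le\epsilon$ for some Borel $f\colon\HF(X)\to[0;1]$.
\end{theo}

\begin{proof}
Let $V\defeq\HF(X)$. Using Borel injections, give each point and each finite subset of $V$ a \emph{code} in $2^\N$. List the finite binary words as $u_0,u_1,\dots$. Given a table $\theta$, consider the run that at step $k$ resamples $S$ if $S$ is violated at $t_k$, its code begins with $u_k$, and it meets no other set with these two properties. Put $f_k^\theta\defeq\theta[t_k]$.

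Each point of $V$ lies in finitely many domains, so induction on $k$ gives two facts. First, for each $k$ and $x$ there is a finite set $W_{k,x}\subseteq V$, not depending on $\theta$, such that $\theta|(W_{k,x}\times\N)$ decides whether $x\in\Def(f_k^\theta)$. Second, if $\theta$ depends on a parameter in a jointly Borel way, then so do $f_k^\theta$ and its defect, by the Luzin--Novikov theorem.

Let $p_k(x)$ be the probability that $x\in\Def(f_k^\theta)$ when the entries of $\theta$ are independent and uniform. We claim that $p_k(x)\to0$. The smallest set that includes all members of $\partial_x$ and every domain it meets is countable, so by Lemma~\ref{lemma:MT} the run almost surely stabilizes on it. No $S\in\partial_x$ is then violated in the limit. Indeed, for infinitely many $k$ the word $u_k$ begins the code of $S$ and of no other domain meeting $S$, and $S$ would be resampled at all sufficiently large such $k$. Since $\partial_x$ is finite, the claim follows.

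Now fix $m$ and choose $\zeta\colon2^m\times\N\to[0;1]$ uniformly at random. Define a Borel table by $\theta_\zeta(h,j)\defeq\zeta(c_m(h),j)$, where $c_m(h)$ is the first $m$ bits of the code of $h$. Let $p_{k,m}(x)$ be the probability that $x\in\Def(f_k^{\theta_\zeta})$. This is a Borel function of $x$. It equals $p_k(x)$ once $m$ is so large that $c_m$ is injective on $W_{k,x}$. Two applications of dominated convergence give $k$ and $m$ with $\int p_{k,m}\,d\mu\le\epsilon$. By Fubini's theorem, $f\defeq f_k^{\theta_\zeta}$ works for some $\zeta$.
\end{proof}

\section{The converse for actions of amenable groups}\label{sec:converse}

\subsection{Definitions and the statement of the theorem}

For $0<\epsilon\le1$, an instance is \emph{$\epsilon$-correct} if the definition of correctness holds with the right side of~\eqref{eq:correct} multiplied by $\epsilon^{|\dom(B)|}$. It is \emph{uniformly discrete} if there are $q\in\N$ and a Borel map $c\colon[0;1]\to q$, with all fibers of measure $1/q$, such that membership of $w$ in any of its events depends only on $c\circ w$.

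Let $\Sigma$ generate $\Gamma$, and let $G$ be the graph on $X$ that joins $x$ to $s\cdot x$ for $s\in\Sigma$, whenever these points differ. We treat two cases together. In the \emph{unlabeled} case, $\Sigma$ is finite. In the \emph{labeled} case, $\Sigma$ is arbitrary, the edge $\{x,s\cdot x\}$ carries the label $s$ (and possibly others), and isomorphisms must preserve labels. The Cayley graph is defined in the same way from left multiplication on $\Gamma$.

An \emph{instance over $G$} is an instance over $X$ whose domains induce connected subgraphs and which is closed under pulling events back along isomorphisms between induced subgraphs. Here $\Def(f)$ is the union of the domains of the events that $f$ fails to avoid.

\begin{theo}[\textbf{Converse}; {\cite[Theorems~7.1 and~7.1$'$]{Ber}}]\label{theo:converse}
Let $\alpha\colon\Gamma\acts(X,\mu)$ be a free ergodic probability measure-preserving action of a countably infinite amenable group. In either case above, the following are equivalent:
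\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i} for some $\epsilon\in(0;1]$, every $\epsilon$-correct uniformly discrete Borel instance over $G$ admits a Borel $f\colon X\to[0;1]$ with $\mu(\Def(f))<1$;
\item\label{ii} $\alpha$ factors to the shift $\Gamma\acts([0;1]^\Gamma,\lambda^\Gamma)$.
\end{enumerate}
\end{theo}

A correct Borel instance over $G$ is a valid first move in the LLL Game, so \ref{ii} implies \ref{i} by Theorem~\ref{theo:main}. It remains to prove the other implication.

\subsection{Preliminaries}

For a Borel map $g\colon X\to q$ and finite $\Phi\subseteq\Gamma$, put $g^\Phi(x)\defeq(g(\gamma\cdot x))_{\gamma\in\Phi}$, and let $H(g^\Phi)$ be the Shannon entropy of this random variable, in bits. As in~\cite{Ber}, we rely on two results of Ornstein and Weiss~\cite{OW}. Along any F\o lner sequence $(\Psi_n)$, the ratio $H(g^{\Psi_n})/|\Psi_n|$ has a limit that does not depend on the sequence; the supremum of these limits over all $q$ and $g$ is the \emph{entropy} of $\alpha$. If $\alpha$ is as in Theorem~\ref{theo:converse} and has infinite entropy, then it factors to the $[0;1]$-shift.

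Following~\cite{Ber}, we choose a F\o lner sequence of connected sets such that every $\gamma\in\Gamma$ lies in all but finitely many of them. To construct one, let finite sets $\Sigma_n$ increase to $\Sigma$, and take finite $\Psi_n$ with $\sum_{s\in\Sigma_n}|s\Psi_n\setminus\Psi_n|<|\Psi_n|/n$. Both sides are additive over the components of $\Psi_n$, so we may assume that $\Psi_n$ is connected and, after a right translation, contains $1$. This is a F\o lner sequence, and $|\Psi_n|\to\infty$ because $\Gamma$ is infinite. Finally, enlarge its terms by finite connected sets that contain $1$ and increase to $\Gamma$ sufficiently slowly.

Let $d\defeq2|\Sigma|$ in the unlabeled case and $d\defeq2$ in the labeled case. An \emph{embedding} of a connected set $\Phi\subseteq\Gamma$ of size $n$ is an isomorphism from the subgraph it induces onto an induced subgraph of $G$. A given point lies in the image of at most $nd^{n-1}\le(2d)^n$ embeddings of $\Phi$: choose its preimage, then extend along a spanning tree.

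\subsection{Building the instance}

Suppose that \ref{ii} fails. Then the entropy of $\alpha$ is less than some finite $K$. Given $\epsilon\in(0;1]$, we build an instance showing that \ref{i} fails for this $\epsilon$. Choose $q$ with
\[
2^{4K+1}/\sqrt q\le\epsilon/(12d),
\]
and a Borel map $c\colon[0;1]\to q$ with fibers of equal measure.

The measure algebra is separable, so there are Borel maps $g_j\colon X\to q$, $j\in\N$, such that every Borel $g\colon X\to q$ satisfies $\mu\{g\ne g_j\}\le1/8$ for infinitely many $j$. Choose a subsequence $(\Phi_j)$ of the F\o lner sequence such that the sizes $n_j\defeq|\Phi_j|$ strictly increase and $H(g_j^{\Phi_j})\le Kn_j$.

Let $W_j\subseteq q^{\Phi_j}$ be the set of values that $g_j^{\Phi_j}$ takes with probability at least $2^{-4Kn_j}$. Then $|W_j|\le2^{4Kn_j}$. Markov's inequality, applied to the negative logarithm of the probability of the observed value, gives
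\begin{equation}\label{eq:typical}
\mu\{x:g_j^{\Phi_j}(x)\in W_j\}\ge3/4.
\end{equation}
Let $P_j\subseteq q^{\Phi_j}$ consist of the patterns that agree with some member of $W_j$ in at least half of the positions. Then
\begin{equation}\label{eq:small}
|P_j|\,q^{-n_j}\le2^{4Kn_j}\,2^{n_j}\,q^{-n_j/2}\le(\epsilon/(12d))^{n_j}.
\end{equation}
Let $\B$ consist of the events $\{w\in[0;1]^{\phi(\Phi_j)}:c\circ w\circ\phi\in P_j\}$, for all $j$ and all embeddings $\phi$ of $\Phi_j$. This is a uniformly discrete instance over $G$, and it is Borel by the Luzin--Novikov theorem.

\smallskip
\textsc{Step 1.} \emph{$\B$ is $\epsilon$-correct.}

Put $\omega(B)\defeq(6d)^{-|\dom(B)|}$. Since the $n_j$ are distinct, a point $x$ lies in the domains of at most $(2d)^n$ events with $n$ variables. So the sum of $\omega$ over the events whose domains contain $x$ is at most $\sum_{n\ge1}3^{-n}=1/2$, and the product of $1-\omega$ over them is at least $1/2$. If $|\dom(B)|=n$, then \eqref{eq:small} gives
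\[
\epsilon^n\,\omega(B)\prod_{B'\sim B}(1-\omega(B'))\ge\epsilon^n(6d)^{-n}2^{-n}\ge\PP[B].
\]

\textsc{Step 2.} \emph{Every Borel $f\colon X\to[0;1]$ has $\mu(\Def(f))=1$.}

Let $g\defeq c\circ f$, and consider one of the infinitely many $j$ with $\mu\{g\ne g_j\}\le1/8$. As $\mu$ is invariant, $g^{\Phi_j}(x)$ and $g_j^{\Phi_j}(x)$ differ in at most $n_j/8$ positions on average. So they differ in more than half of the positions with probability at most $1/4$. Together with~\eqref{eq:typical}, this shows that $g^{\Phi_j}(x)\in P_j$ with probability at least $1/2$. By freeness, $\gamma\mapsto\gamma\cdot x$ is an embedding of $\Phi_j$, so for such $x$ we have $\Phi_j\cdot x\subseteq\Def(f)$.

The set of $x$ for which this happens for infinitely many $j$ therefore has measure at least $1/2$. For these $x$, the whole orbit lies in $\Def(f)$, because each $\gamma$ belongs to all but finitely many $\Phi_j$. By ergodicity, $\Def(f)$ is conull. Thus \ref{i} fails, and Theorem~\ref{theo:converse} is proved. \qed

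\begin{thebibliography}{CGMPT16}

\bibitem[Ber19a]{Ber} A.~Bernshteyn, \emph{Measurable versions of the Lov\'asz Local Lemma and measurable graph colorings}, Adv. Math. \textbf{353} (2019), 153--223; arXiv:1604.07349.

\bibitem[Ber19b]{BerSub} A.~Bernshteyn, \emph{Building large free subshifts using the Local Lemma}, Groups Geom. Dyn. \textbf{13} (2019), 1417--1436.

\bibitem[Ber23]{Ber23} A.~Bernshteyn, \emph{Distributed algorithms, the Lov\'asz Local Lemma, and descriptive combinatorics}, Invent. Math. \textbf{233} (2023), 495--542.

\bibitem[BW23]{BW} A.~Bernshteyn and F.~Weilacher, \emph{Borel versions of the Local Lemma and LOCAL algorithms for graphs of finite asymptotic separation index}, arXiv:2308.14941.

\bibitem[BY24]{BY} A.~Bernshteyn and J.~Yu, \emph{Borel Local Lemma: arbitrary random variables and limited exponential growth}, arXiv:2412.11571.

\bibitem[CF69]{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. \textbf{85}, Springer, 1969.

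\bibitem[CGMPT16]{CGMPT} E.~Cs\'oka, \L.~Grabowski, A.~M\'ath\'e, O.~Pikhurko, and K.~Tyros, \emph{Borel version of the Local Lemma}, arXiv:1605.04877.

\bibitem[EL75]{EL} P.~Erd\H os and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem[HH15]{HH} B.~Haeupler and D.~G.~Harris, \emph{Parallel algorithms and concentration bounds for the Lov\'asz Local Lemma via witness DAGs}, arXiv:1509.06430.

\bibitem[HV15]{HV} N.~Harvey and J.~Vondr\'ak, \emph{An algorithmic proof of the Lov\'asz Local Lemma via resampling oracles}, arXiv:1504.02044.

\bibitem[Kat80]{Katok} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem[Kec95]{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

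\bibitem[KM04]{KM} A.~S.~Kechris and B.~D.~Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Math. \textbf{1852}, Springer, 2004.

\bibitem[Kim95]{Kim} J.~H.~Kim, \emph{On Brooks' theorem for sparse graphs}, Combin. Probab. Comput. \textbf{4} (1995), 97--132.

\bibitem[KS11]{KS} K.~Kolipaka and M.~Szegedy, \emph{Moser and Tardos meet Lov\'asz}, Proc. 43rd ACM STOC (2011), 235--244.

\bibitem[Kun13]{Kun} G.~Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, preprint (2013), early version of arXiv:1303.4982.

\bibitem[LN11]{LN} R.~Lyons and F.~Nazarov, \emph{Perfect matchings as IID factors on non-amenable groups}, European J. Combin. \textbf{32} (2011), 1115--1125.

\bibitem[MT10]{MT} R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz Local Lemma}, J. ACM \textbf{57} (2010), Article 11.

\bibitem[OW87]{OW} D.~S.~Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

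\end{thebibliography}

\end{document}
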